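\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ASM}{ASM}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\NE}{ne}
\DeclareMathOperator{\SW}{sw}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Sch}[1]{\mathrm{Sch}_{#1}}
\newcommand{\s}[4]{S^{#1}_{{#2},{#3},{#4}}}

\title[Closed formulas and monotone patterns]{Pattern avoidance in alternating sign rectangles: Closed formulas and monotone patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"ongesberg, Konvalinka and Linusson found recurrences for the number of alternating sign rectangles that extendably avoid $312$, $132$, $213$ or $231$. We determine the four generating functions, which are algebraic, and prove their conjectured formula for $312$. For the two patterns they left open, $123$ and $321$, we give a recurrence with an additional set-valued parameter, and we show that the counting sequences are not P-recursive. This rests on the growth rate of alternating sign matrices avoiding a monotone pattern of any length $h+1\ge3$: there are $\bigl((c_h+o(1))(n/\log n)^{h-1}\bigr)^n$ of size $n\times n$, where $c_h$ is an explicit constant and $c_2=e^{-2}$.
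\end{abstract}

\maketitle

\section{Introduction}

Alternating sign matrices (ASMs) generalize permutation matrices, and by the theorem of Zeilberger~\cite{Zei96}, reproved by Kuperberg~\cite{Kup96}, they too are counted by a product formula. Johansson and Linusson~\cite{JL07} carried the notion of pattern avoidance over to ASMs and showed that those avoiding one of $312$, $132$, $213$, $231$ are counted by the large Schr\"oder numbers.

The patterns $123$ and $321$ behave differently. Bouvel, Egge, Smith, Striker and Troyka~\cite{BESST26} proved that the number of $n\times n$ ASMs avoiding $\pi$ is at least $\lfloor n/3\rfloor!$ if $\pi$ contains $123$ or $321$, and at most exponential otherwise. They asked for an exact or asymptotic enumeration in the case $\pi=321$.

Recently, H\"ongesberg, Konvalinka and Linusson~\cite{HKL26} introduced extendable avoidance for alternating sign rectangles (ASRs), building on the corresponding notion for partial permutations \cite{EL95,Lin02}. Let $\s{\pi}{r}{k}{d}$ be the number of $r\times k$ ASRs with $d$ nonempty rows that extendably avoid $\pi$. Their main result is a system of recurrences for these numbers when $\pi\in\{312,132,213,231\}$. They conjectured an explicit formula for $\pi=312$, and they left open the problem of finding recurrences for $123$ and $321$, possibly with more parameters. They also announce a sequel on the asymptotics of classical avoidance in ASRs, which we have not seen.

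In this paper we treat all six patterns of length three. For the four nonmonotone patterns we find the generating functions explicitly. This yields single-sum formulas for $312$, $132$ and $231$, the first of which is the conjectured one (Theorem~\ref{thm:312}). For $123$ and $321$ we give a recurrence, indexed by sets of columns, that determines every $\s{\pi}{r}{k}{d}$.

Our main result, Theorem~\ref{thm:growth}, concerns monotone patterns of arbitrary length. For the sets $\ASM_n^\pi$ of $\pi$-avoiding ASMs of size $n\times n$, its first two cases read
\[
 \abs{\ASM_n^{321}}^{1/n}\sim\frac{n}{e^2\log n},
 \qquad
 \abs{\ASM_n^{4321}}^{1/n}\sim\left(\frac{n}{4e\log n}\right)^2 .
\]
This answers the asymptotic question of \cite{BESST26} up to a factor $e^{o(n)}$, and it raises their lower bound $\lfloor n/3\rfloor!$ to $n^{n-o(n)}$ for every pattern to which that bound applies. It also explains why the monotone patterns are harder to enumerate: their counting sequences satisfy no linear recurrence with polynomial coefficients (Corollary~\ref{cor:notP}).

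Section~\ref{sec:def} fixes the terminology and shows that only one extension of an ASR ever has to be tested. Section~\ref{sec:ASM} proves the growth rate for monotone patterns. Section~\ref{sec:ASR} contains the enumeration of ASRs, pattern by pattern, and Section~\ref{sec:conclusion} lists what remains open.

\section{Definitions}\label{sec:def}

We follow \cite{HKL26}. An \emph{alternating sign rectangle} is a matrix over $\{-1,0,1\}$ in which the nonzero entries of every row and column alternate in sign, those of a nonempty row begin and end with $1$, and those of a nonempty column begin with $1$ at the top. It is \emph{row-complete} if no row is empty, and it is an \emph{alternating sign matrix} if all rows and columns sum to $1$. For an $r\times k$ ASR with $d$ nonempty rows we always write
\[
 p=r-d,\qquad f=k-d .
\]
Thus $p$ rows are empty and $f$ columns sum to $0$.

An \emph{occurrence} of a permutation $\pi$ in a matrix is a set of $1$s, in distinct rows and distinct columns, whose column indices, read from top to bottom, are in the same relative order as the letters of $\pi$. A matrix with no occurrence \emph{avoids} $\pi$. An \emph{extension} of an ASR $R$ is an ASM with top left corner $R$, and $R$ \emph{extendably avoids} $\pi$ if one of its extensions avoids $\pi$. We put $\s{\pi}{r}{k}{0}=1$ for all $r,k\ge0$.

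We write $[m]=\{1,\dots,m\}$. For integers $a,j$, the binomial coefficient $\binom aj$ is the coefficient of $z^j$ in $(1+z)^a$; in particular, it vanishes for $j<0$. Logarithms are natural.

Fix a pattern $\pi$ of length at least three. The \emph{canonical extension} $\overline R$ of $R$ is the ASM obtained by appending $p$ columns and $f$ rows, each containing a single $1$, as follows.
\begin{itemize}
\item The $1$s in the new columns, called \emph{right entries}, lie in the empty rows of $R$. They form an increasing sequence if the two largest letters of $\pi$ appear in decreasing order, and a decreasing sequence otherwise.
\item The $1$s in the new rows, called \emph{bottom entries}, lie in the columns of $R$ with sum $0$. They form an increasing sequence if the last two letters of $\pi$ decrease, and a decreasing sequence otherwise.
\end{itemize}

\begin{lemma}\label{lem:canonical}
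An occurrence of $\pi$ in $\overline R$ uses at most one right entry and at most one bottom entry. The ASR $R$ extendably avoids $\pi$ if and only if $\overline R$ avoids $\pi$.
\end{lemma}

\begin{proof}
If an occurrence used two right entries, its two largest letters would be right entries, but these appear in the wrong order. The same argument applies to bottom entries and the last two letters.

Now suppose that $\overline R$ contains an occurrence, and let $M$ be any extension of $R$. Replace the right entry of the occurrence, if there is one, by a $1$ of $M$ in the same row and to the right of $R$. Replace the bottom entry, if there is one, by a $1$ of $M$ in the same column and below $R$. The result is an occurrence in $M$.
\end{proof}

\section{Monotone patterns in alternating sign matrices}\label{sec:ASM}

Fix $h\ge2$, and let $A_h(n)$ be the number of $n\times n$ ASMs avoiding the decreasing pattern of length $h+1$. By reflection, the increasing pattern gives the same number. The \emph{identric mean} of $a,b>0$ is
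\[
 I(a,b)=\frac1e\left(\frac{a^a}{b^b}\right)^{1/(a-b)}\quad(a\ne b),\qquad I(a,a)=a.
\]

\begin{thm}\label{thm:growth}
For $h\ge2$, we have, as $n\to\infty$,
\[
 A_h(n)^{1/n}\sim c_h\left(\frac{n}{\log n}\right)^{h-1},
 \qquad\text{where}\quad
 c_h=\prod_{j=1}^{h-1}\frac{1}{e^2\,I(h-j,j)}.
\]
\end{thm}

For the lower bound, we place the $1$s on $h$ diagonals at distances of order $n/\log n$. The $-1$s between two neighboring diagonals then form a permutation with bounded displacement. For the upper bound, we show that every avoiding ASM has a similar structure apart from some defects, and that the number of defects controls the displacements.

\subsection{Permutations with bounded displacement}

We use two classical inequalities for permanents. By Br\`egman's theorem~\cite{Bre73}, a square $\{0,1\}$-matrix with positive row sums $N_i$ has permanent at most $\prod_i(N_i!)^{1/N_i}$. By the theorem of Egorychev~\cite{Ego81} and Falikman~\cite{Fal81}, a doubly stochastic $m\times m$ matrix has permanent at least $m!/m^m\ge e^{-m}$. Permanent inequalities are the standard tool for counting permutations in a symmetric band; see Schwartz and Vontobel~\cite{SV16}. We need asymmetric bands of varying width.

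In this subsection $a,b>0$ are fixed, $\theta=a-b$, $I=I(a,b)$, and
\[
 Z(\sigma,\tau)=\int_{-\tau}^{\sigma}e^{\theta x}\,dx .
\]

\begin{lemma}\label{lem:calculus}
There are $\alpha,\beta>0$ such that
\[
 a\alpha+b\beta=1,\qquad Z(\alpha,\beta)=\frac1I,\qquad \int_{-\beta}^{\alpha}xe^{\theta x}\,dx=0 .
\]
Moreover, $Z(\sigma,\tau)\le e^{a\sigma+b\tau-1}/I$ for all $\sigma,\tau>0$.
\end{lemma}

\begin{proof}
If $a=b$, take $\alpha=\beta=1/(2a)$. Otherwise $\log I$ is the average of $\log x$ between $a$ and $b$, so $I$ lies strictly between $a$ and $b$. Hence the equations $Ie^{\theta\alpha}=a$ and $Ie^{-\theta\beta}=b$ define positive numbers $\alpha,\beta$. They satisfy $Z(\alpha,\beta)=(a-b)/(\theta I)=1/I$ and
\[
 \theta(a\alpha+b\beta)=a\log a-b\log b-\theta\log I=\theta .
\]
Integration by parts gives $\theta\int_{-\beta}^\alpha xe^{\theta x}dx=(a\alpha+b\beta-1)/I=0$.

The function $\log Z(\sigma,\tau)=\theta\sigma+\log\int_0^{\sigma+\tau}e^{-\theta x}dx$ is concave, since $\log w$ and, for $\theta\neq0$, $\log|1-e^{-\theta w}|$ are concave for $w>0$. Its gradient at $(\alpha,\beta)$ is $(a,b)$. The stated inequality says that it lies below its tangent plane at this point.
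\end{proof}

The proof of the next lemma uses the extension of Br\`egman's bound to nonnegative matrices, which is due to Soules~\cite{Sou03}. We include its short derivation.

\begin{lemma}\label{lem:bandupper}
There is an absolute constant $K$ with the following property. Let $n\ge\max(m,2)$ and $\omega>0$, and let $\sigma_i,\tau_i$ be positive integers for $i\in[m]$. Then the number of permutations $w$ of $[m]$ with $-\tau_i<w(i)-i<\sigma_i$ for all $i$ is at most
\[
 \left(\frac{\omega}{e^2I}+K\log n\right)^m\exp\left(\frac1\omega\sum_{i=1}^m(a\sigma_i+b\tau_i)\right).
\]
\end{lemma}

\begin{proof}
Let $B_{ij}=e^{\theta(j-i)/\omega}$ if $-\tau_i<j-i<\sigma_i$, and $B_{ij}=0$ otherwise. Since $\sum_i(w(i)-i)=0$ for every permutation, the number in question is $\per B$.

Let $B_i^*$ be the largest entry of row $i$. This row is the integral over $0<\lambda<B_i^*$ of the indicator vector of $\{j:B_{ij}>\lambda\}$. Denote the size of this set by $N_i(\lambda)$. By Stirling's formula, $(N!)^{1/N}\le N/e+K\log n$ for $1\le N\le n$. Multilinearity of the permanent and Br\`egman's theorem therefore give
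\[
 \per B\le\prod_{i=1}^m\int_0^{B_i^*}\Bigl(\frac{N_i(\lambda)}e+K\log n\Bigr)d\lambda
 =\prod_{i=1}^m\Bigl(\frac1e\sum_jB_{ij}+B_i^*K\log n\Bigr).
\]
As $-b\le\theta\le a$, we have $B_i^*\le e^{(a\sigma_i+b\tau_i)/\omega}$. As $e^{\theta x}$ is monotone, we have $\sum_jB_{ij}\le\omega Z(\sigma_i/\omega,\tau_i/\omega)$. Now apply Lemma~\ref{lem:calculus}.
\end{proof}

\begin{lemma}\label{lem:bandlower}
Let $\omega\to\infty$ and $m/\omega\to\infty$. Put $\sigma=\lceil\alpha\omega\rceil$ and $\tau=\lceil\beta\omega\rceil$, with $\alpha,\beta$ as in Lemma~\ref{lem:calculus}. Then the number $N$ of permutations $w$ of $[m]$ with $-\tau<w(i)-i<\sigma$ for all $i$ satisfies
\[
 N\ge\left((1-o(1))\frac{\omega}{eI}\right)^m .
\]
\end{lemma}

\begin{proof}
For real $\theta'$, let $\xi$ be a random integer with distribution $q(j)=e^{\theta'j/\omega}/Z'$ on $-\tau<j<\sigma$, and put $q(j)=0$ elsewhere. The mean of $\xi/\omega$ is continuous in $\theta'$. For fixed $\theta'$, it converges to the mean of the density proportional to $e^{\theta'x}$ on $[-\beta,\alpha]$. This limit is strictly increasing in $\theta'$ and vanishes at $\theta$. So we can choose $\theta'=\theta+o(1)$ such that $\xi$ has mean $0$. Then $Z'\sim\omega/I$, and $\omega q(j)$ lies between two positive constants for $-\tau<j<\sigma$.

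For $i\ge1$, put $\rho_i=\Pr(\xi\le-i)$ and $\gamma_i=\Pr(\xi\ge i)$. Since $\xi$ has mean $0$, the sums $\sum_i\rho_i$ and $\sum_i\gamma_i$ have a common value $\mu$, which is of order $\omega$. In the $m\times m$ matrix $(q(j-i))_{i,j}$, row $i$ sums to $1-\rho_i-\gamma_{m+1-i}$ and column $j$ sums to $1-\gamma_j-\rho_{m+1-j}$. For all $1\le i<\tau$ and $1\le j<\sigma$, add $\rho_i\gamma_j/\mu$ to the entries in positions $(i,j)$ and $(m+1-j,m+1-i)$. The resulting matrix $Q$ is doubly stochastic.

The added terms are $O(1/\omega)$ and lie inside the band. Hence they multiply entries by at most a constant $K'$, and they affect at most $\sigma+\tau=o(m)$ rows. Each of the $N$ permutations satisfies $\prod_iq(w(i)-i)=(Z')^{-m}$. Thus
\[
 e^{-m}\le\per Q\le (K')^{\sigma+\tau}(Z')^{-m}N. \qedhere
\]
\end{proof}

\subsection{The lower bound}

From now on we write $I_j=I(h-j,j)$. The following construction extends the one in \cite{BESST26}, which corresponds to $h=2$ and $\sigma_1=\tau_1=n/3$.

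\begin{prop}\label{prop:lower}
We have $A_h(n)\ge c_h^n(n/\log n)^{(h-1)n}e^{-o(n)}$.
\end{prop}

\begin{proof}
Let $n$ be large and $\omega=n/\log n$. For $j\in[h-1]$, let $\sigma_j,\tau_j$ be the integers of Lemma~\ref{lem:bandlower} for $(a,b)=(h-j,j)$. For $i\in[h]$, put
\[
 \lambda_i=\sigma_1+\dots+\sigma_{i-1},\qquad \mu_i=\tau_i+\dots+\tau_{h-1},
\]
and place $1$s on the \emph{$i$th diagonal}, which consists of the cells $(\lambda_i+v,\mu_i+v)$ with $1\le v\le n-\lambda_i-\mu_i$.

Row $x$ meets the $i$th diagonal if and only if $\lambda_i<x\le n-\mu_i$. Both bounds increase with $i$, consecutive ranges overlap, and $\lambda_1=\mu_h=0$. So every row meets a nonempty set of consecutive diagonals, and likewise every column does. The rows meeting both diagonals $j$ and $j+1$ are $\lambda_{j+1}+v$, and the columns meeting both are $\mu_j+v$, where
\[
 1\le v\le m_j:=n-\lambda_{j+1}-\mu_j .
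\]

For each $j\in[h-1]$, choose a permutation $w_j$ of $[m_j]$ with $-\tau_j<w_j(v)-v<\sigma_j$, and place $-1$s in the cells $(\lambda_{j+1}+v,\mu_j+w_j(v))$. The inequalities say exactly that these cells lie strictly between diagonals $j$ and $j+1$. Thus there is exactly one $-1$ between any two consecutive $1$s of a row or column, and there are no other $-1$s. The matrix is an ASM. Its $1$s form $h$ increasing sequences, so it avoids the decreasing pattern of length $h+1$.

By Lemma~\ref{lem:calculus},
\[
 \sum_{j=1}^{h-1}(n-m_j)=\sum_{j=1}^{h-1}\bigl((h-j)\sigma_j+j\tau_j\bigr)=(h-1)\omega+O(1).
\]
Lemma~\ref{lem:bandlower} now gives
\[
 A_h(n)\ge e^{-o(n)}\,\omega^{-(h-1)\omega}\prod_{j=1}^{h-1}\Bigl(\frac{\omega}{eI_j}\Bigr)^n,
\]
and $\omega^{-\omega}=e^{-n+o(n)}$.
\end{proof}

\subsection{The upper bound}

Let $M$ be an ASM counted by $A_h(n)$. The \emph{level} $\lev(z)\in[h]$ of an entry $z$ equal to $1$ is the greatest length of a sequence of $1$s that ends in $z$ and in which each term is strictly southwest of the preceding one. No $1$ is strictly southwest of another $1$ of the same level. Hence each level can be listed so that both row and column indices weakly increase. Levels weakly increase from right to left in a row, and from top to bottom in a column.

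The \emph{defect} $D$ of $M$ is the number of pairs $(x,j)\in[n]\times[h]$ such that row $x$ has no $1$ of level $j$. Define $D'$ in the same way for columns. Reflection in the antidiagonal preserves levels and exchanges $D$ and $D'$. At the cost of a factor $2$ in the count, we assume from now on that $D'\le D$.

A \emph{horizontal gap} is the set of cells strictly between two consecutive $1$s of a row, and vertical gaps are defined analogously. Each gap contains exactly one $-1$. A gap is \emph{flat} if the two $1$s have the same level, and \emph{proper} otherwise. A row or column is \emph{full} if it has exactly one $1$ of each level. A $-1$ is \emph{regular} if its row and its column are both full.

\begin{lemma}\label{lem:gaps}
The flat horizontal gaps contain at most $D$ cells in total, and so do the flat vertical gaps. There are exactly $(h-1)n-D$ proper horizontal gaps, and at most $4hD$ irregular $-1$s.
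\end{lemma}

\begin{proof}
A column that crosses a flat horizontal gap of level $j$ contains no $1$ of level $j$, since such a $1$ would be strictly northeast of the left end or strictly southwest of the right end. Nor does it cross a second such gap, since the right end of the upper gap would be strictly northeast of the left end of the lower one. So the flat horizontal gaps have at most $D'\le D$ cells. Symmetrically, the flat vertical gaps have at most $D$ cells.

A row in which $l$ levels occur has $l-1$ proper gaps, which gives the second claim. A row that is not full lacks a level or has a flat gap. Hence there are at most $2D$ such rows, and they contain at most $2D(h-1)+D\le2hD$ gaps. The same holds for columns.
\end{proof}

Let $\mathsf N,\mathsf E,\mathsf S,\mathsf W$ be the nearest $1$s above, to the right of, below and to the left of a regular $-1$. We call them its \emph{neighbors}. By fullness,
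\[
 \lev(\mathsf E)+1=\lev(\mathsf W)>\lev(\mathsf N),\qquad
 \lev(\mathsf N)+1=\lev(\mathsf S)>\lev(\mathsf E).
\]
So $\mathsf N$ and $\mathsf E$ have a common level $j\in[h-1]$, while $\mathsf S$ and $\mathsf W$ have level $j+1$. We say that this $-1$ has \emph{type} $j$. A row or column contains at most one $-1$ of type $j$. If there are $m_j$ of them in all, their relative positions thus define a permutation $w_j$ of $[m_j]$.

The \emph{frame} of $M$ is obtained by replacing all regular $-1$s by $0$. It determines the levels and $D$. Through its unfilled gaps, it also determines which rows and which columns contain a $-1$ of type $j$; we call these \emph{$j$-rows} and \emph{$j$-columns}. Hence $M$ is determined by its frame and $w_1,\dots,w_{h-1}$.

The next lemma is the central step of the proof.

\begin{lemma}\label{lem:width}
There are positive integers $\sigma_{j,v}$ and $\tau_{j,v}$, depending only on the frame, such that $-\tau_{j,v}<w_j(v)-v<\sigma_{j,v}$ for all $j\in[h-1]$ and $v\in[m_j]$, and
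\[
 \sum_{j=1}^{h-1}\sum_{v=1}^{m_j}\bigl((h-j)\sigma_{j,v}+j\tau_{j,v}\bigr)\le nD .
\]
\end{lemma}

\begin{proof}
For an entry $z$ equal to $1$, let $\NE(z)$ and $\SW(z)$ be the sums of the entries strictly northeast and strictly southwest of $z$. Every initial or final segment of a row or column sums to $0$ or $1$, so these numbers are nonnegative.

We claim that $\NE(z)$ is at most the number of rows above $z$ that have no $1$ of level $\lev(z)$. This is clear for the first $1$ of a level. Let $z=(x,y)$ and $z'=(x',y')$ be consecutive $1$s of one level. As $y\le y'$, the number $\NE(z')$ is at most the sum of the entries above row $x'$ and to the right of column $y$. If $x'=x$, this sum is $\NE(z)$. Otherwise it is at most $\NE(z)+(x'-x-1)$, because row $x$ sums to $0$ to the right of $z$. The rows strictly between $x$ and $x'$ lack the level, so the claim follows by induction. Traversing the level backwards gives the same bound for $\SW(z)$ and the rows below $z$.

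Now fix a full row $x$. Let $z_j=(x,y_j)$ be its $1$ of level $j$, so that $y_1>\dots>y_h$. Adding the bounds just proved, we obtain
\begin{equation}\label{eq:nesw}
 \sum_{j=1}^h\bigl(\NE(z_j)+\SW(z_j)\bigr)\le D .
\end{equation}
If $x$ is the $v$th $j$-row, define
\begin{align*}
 \sigma_{j,v}&=\#\{\text{$j$-columns }y<y_j\}-(v-1),\\
 \tau_{j,v}&=v-\#\{\text{$j$-columns }y\le y_{j+1}\}.
\end{align*}
These numbers depend only on the frame. The $-1$ of type $j$ in row $x$ lies in the strip $y_{j+1}<y<y_j$, which gives $-\tau_{j,v}<w_j(v)-v<\sigma_{j,v}$.

A $-1$ of type $j$ weakly above row $x$ lies to the left of column $y_j$, because its right neighbor has level $j$ and so lies weakly to the left of $z_j$. Similarly, a $-1$ of type $j$ weakly below row $x$ lies to the right of column $y_{j+1}$. It follows that $\sigma_{j,v}$ counts the $-1$s of type $j$ in the strip that are weakly below row $x$, and that $\tau_{j,v}$ counts those weakly above row $x$. In particular, both are positive.

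Consider any $-1$ of type $j$ in the strip. Its upper neighbor has level $j$ and is strictly to the left of $z_j$. Since row $x$ is full, this neighbor is strictly above row $x$. In the same way, the lower neighbor is strictly below row $x$. So if the $-1$ is counted by $\sigma_{j,v}$, its column sums to $1$ strictly above row $x$, and if it is counted by $\tau_{j,v}$, its column sums to $1$ strictly below row $x$. Therefore
\[
 \sigma_{j,v}\le\NE(z_{j+1})-\NE(z_j),\qquad \tau_{j,v}\le\SW(z_j)-\SW(z_{j+1}).
\]
The right-hand sides are nonnegative even when $x$ is not a $j$-row. Hence row $x$ contributes to the sum in the lemma at most
\begin{multline*}
 \sum_{j=1}^{h-1}\Bigl((h-j)\bigl(\NE(z_{j+1})-\NE(z_j)\bigr)+j\bigl(\SW(z_j)-\SW(z_{j+1})\bigr)\Bigr)\\
 =\sum_{j=1}^h\bigl(\NE(z_j)+\SW(z_j)\bigr)-h\NE(z_1)-h\SW(z_h).
\end{multline*}
By \eqref{eq:nesw}, this is at most $D$. Summing over the full rows completes the proof.
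\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Proposition~\ref{prop:lower}, only the upper bound remains. Fix $0<\varepsilon<1$ and put
\[
 \omega=\frac{n}{(1-\varepsilon)\log n},\qquad
 \kappa_j=\frac{\omega}{e^2I_j}+K\log n,\qquad
 L=e^2h\log n .
\]
Since $I_j\le h$, we have $\kappa_j\ge n/L$.

Consider a frame of defect $D$ in which exactly $i$ proper horizontal gaps contain an irregular $-1$. By Lemma~\ref{lem:gaps}, we have $i\le4hD$ and $\sum_j(n-m_j)=D+i$, where each summand is nonnegative. Apply Lemma~\ref{lem:bandupper} to each $w_j$, with $(a,b)=(h-j,j)$. By Lemma~\ref{lem:width}, the number of matrices with this frame is at most
\begin{equation}\label{eq:perframe}
 e^{nD/\omega}\prod_j\kappa_j^{m_j}
 \le n^{(1-\varepsilon)D}\Bigl(\frac Ln\Bigr)^{D+i}\prod_j\kappa_j^n
 \le n^{-i}\bigl(L^{4h+1}n^{-\varepsilon}\bigr)^D\prod_j\kappa_j^n .
\end{equation}

Next we count the frames of defect $D$, each with weight $n^{-i}$. Let $\Lambda=\binom{hn+D}{D}$, the number of multisets of size at most $D$ on a set of size $hn$.
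\begin{itemize}
\item A level is determined by the multiset of its row indices and the multiset of its column indices, because both can be sorted simultaneously. Consider the $n\times h$ array that records how often each level occurs in each row. It has $D$ zeros, and its other entries exceed $1$ by a total equal to the number of flat horizontal gaps, which is at most $D$. So there are at most $\Lambda^2$ such arrays. The same bound holds for columns, which leaves at most $\Lambda^4$ choices for the $1$s.
\item The flat horizontal gaps have at most $D$ cells, so there are at most $2^D$ choices for the $-1$s in them.
\item The set of proper horizontal gaps with an irregular $-1$ is a union of $4h$ sets of size at most $D$, so there are at most $\Lambda^{4h}$ choices for it. If it has $i$ elements, the $-1$s can be placed in at most $n^i$ ways, which cancels the weight.
\end{itemize}
The weighted count is thus at most $2^D\Lambda^{4h+4}$.

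Define $\eta>0$ by $\eta^{4h+4}=2L^{4h+1}n^{-\varepsilon}$, so that $\eta\to0$. For large $n$, we conclude from \eqref{eq:perframe} that
\[
 \frac{A_h(n)}{2\prod_j\kappa_j^n}
 \le\sum_{D\ge0}\left(\binom{hn+D}{D}\eta^D\right)^{4h+4}
 \le(1-\eta)^{-(hn+1)(4h+4)}=e^{o(n)} .
\]
Since $\prod_j\kappa_j\sim(1-\varepsilon)^{1-h}c_h(n/\log n)^{h-1}$ and $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

An ASM that avoids a pattern contained in $\pi$ also avoids $\pi$. This gives the improvement of \cite[Theorem~1.1]{BESST26} mentioned in the introduction.

\begin{cor}
If $\pi$ has a monotone subsequence of length $h+1\ge3$, then $\abs{\ASM_n^\pi}^{1/n}\ge(c_h-o(1))(n/\log n)^{h-1}$.
\end{cor}

\section{Enumeration of extendably avoiding rectangles}\label{sec:ASR}

Throughout this section, $0\le d\le r,k$. We begin with two lemmas that serve several patterns at once. The first describes row-complete ASRs, and the second accounts for empty rows.

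For a row-complete ASR, let $V_i\subseteq[k]$ be the set of columns whose first $i$ entries sum to $1$. Then $\abs{V_i}=i$, and in any extension, each column outside $V_i$ has a $1$ below row $i$. The rightmost column that is nonempty in the first $i$ rows contains no $-1$ in these rows, so it is $\max V_i$. We put $\max\varnothing=0$. A \emph{hole} of a set $V$ is a column to the left of $\max V$ that is not in $V$.

\begin{lemma}\label{lem:rows}
Let $\pi\in\{312,321\}$. A row-complete ASR extendably avoids $\pi$ if and only if, for each $i$, the nonzero entries of row $i$ have one of the forms below. Here $b=\max V_{i-1}$, and $a$ is the largest hole of $V_{i-1}$ if $\pi=312$ and the smallest hole if $\pi=321$.
\begin{itemize}
\item[(A)] A single $1$, in a column $c>b$.
\item[(B)] A single $1$, in column $a$.
\item[(C)] Entries $1,-1,1$ in columns $a<v<c$, where $c>b$. If $\pi=312$, then $v=b$. If $\pi=321$, then $v$ is any element of $V_{i-1}$ larger than $a$.
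\end{itemize}
Forms \textup{(B)} and \textup{(C)} are available only if $V_{i-1}$ has a hole.
\end{lemma}

\begin{proof}
Suppose that the ASR extendably avoids $\pi$. The $1$s of row $i$ lie outside $V_{i-1}$ and its $-1$s lie in $V_{i-1}$. So at most one $1$ is to the right of $b$, and all others are in holes. A $1$ in a hole $a'$, together with a higher $1$ in column $b$, can serve as the first two letters of $\pi$. Hence $V_i$ contains all columns strictly between $a'$ and $b$ if $\pi=312$, and all columns to the left of $a'$ if $\pi=321$. Two $1$s in holes would enclose a $-1$, whose column is not in $V_i$, and this would violate the condition for one of them. So at most one $1$ is in a hole. The condition then forces $a'=a$, and for $\pi=312$ it permits a $-1$ only in column $b$.

Conversely, suppose that all rows have these forms. The new rows of the canonical extension have form (A) or (B), so we may assume that the ASR is an ASM. Suppose that an occurrence of $\pi$ has its second letter in row $i$. Then its first letter is in a column at most $b$, and so its second letter is in column $a$. If $\pi=321$, then $[a]\subseteq V_i$, and by induction no later row has a nonzero entry in these columns. If $\pi=312$, then $\{a,\dots,b-1\}\subseteq V_i$. Every later $-1$ is in a column at least $b$, so again these columns receive no further nonzero entries. In both cases there is no place for the third letter.
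\end{proof}

For $\pi=213$, let $N^\pi_{d,k,j}$ be the number of row-complete, extendably $\pi$-avoiding $d\times k$ ASRs whose first $j$ rows consist of single $1$s in increasing order. For $\pi=123$, define it in the same way with decreasing order. The case $\pi=312$, $d=k$ of the next lemma is \cite[Proposition~4.3]{HKL26}, and our proof of \eqref{eq:first} follows the argument given there.

\begin{lemma}\label{lem:empty}
We have
\begin{align}
 \s{\pi}{r}{k}{d}&=\sum_{j=0}^d\binom{r-j-1}{d-j}\s{\pi}{j}{k}{j}&&\text{for }\pi\in\{312,321\},\label{eq:first}\\
 \s{\pi}{r}{k}{d}&=\sum_{j=0}^d\binom{p+j-1}{j}N^\pi_{d,k,j}&&\text{for }\pi\in\{213,123\}.\label{eq:last}
\end{align}
\end{lemma}

\begin{proof}
Both identities are trivial for $p=0$, so let $p\ge1$. Let $R_0$ be obtained from an ASR $R$ by deleting its empty rows. Deleting the rows and columns of the right entries turns $\overline R$ into $\overline{R_0}$. By Lemma~\ref{lem:canonical}, $R$ extendably avoids $\pi$ if and only if $R_0$ does and no right entry forms an occurrence with two $1$s in the first $k$ columns of $\overline R$.

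Let $\pi=312$ (respectively, $321$), and let row $j+1$ be the first empty row. The last condition says that the first $k$ columns of $\overline R$ avoid $12$ (respectively, $21$) below this row. This excludes a $-1$ there, since its left, right and lower neighbors contain both $12$ and $21$. So the condition says that $\overline{R_0}$ is the canonical extension of the first $j$ rows of $R$. Thus $R$ is given by these $j$ rows and a choice of $d-j$ nonempty rows among the last $r-j-1$.

Let $\pi=213$ (respectively, $123$), and let $j$ be the number of nonempty rows above the last empty row. Now the condition says that these $j$ rows avoid $21$ (respectively, $12$). As before, they then contain no $-1$, so there are $N^\pi_{d,k,j}$ choices for $R_0$. The other $p-1$ empty rows can be interleaved with these $j$ rows in $\binom{p+j-1}{j}$ ways.
\end{proof}

\subsection{\texorpdfstring{Extendably $\mathbf{312}$-avoiding ASRs}{Extendably 312-avoiding ASRs}}

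Let
\[
 s=\sum_{n\ge0}\Sch{n}t^n=\frac{1-t-\sqrt{1-6t+t^2}}{2t}
\]
be the generating function of the large Schr\"oder numbers, so that $s=1+ts+ts^2$. Put $u=(s-1)/2$ and $g=1+ts$. Then
\[
 u=t(1+u)(1+2u),\qquad 1-ts=\frac1{1+u},\qquad g=\frac{1+2u}{1+u}.
\]
For integers $a,b$, define
\begin{align*}
 T_d(a,b)&=[z^d]\,(1-2z^2)(1+2z)^a(1+z)^b\\
 &=\sum_{i=0}^d2^i\binom ai\left(\binom b{d-i}-2\binom b{d-i-2}\right).
\end{align*}
If $u=t\phi(u)$, Lagrange inversion states that $[t^d]H(u)=[z^d]H(z)\phi(z)^{d-1}(\phi(z)-z\phi'(z))$. With $\phi(z)=(1+z)(1+2z)$, this gives
\begin{equation}\label{eq:lagrange}
 [t^d]\,(1+2u)^a(1+u)^b=T_d(a+d-1,b+d-1).
\end{equation}

Call the number $\max V_i-i$ of holes the \emph{height} after row $i$. For $\pi=312$, Lemma~\ref{lem:rows} encodes an ASR as a \emph{walk} that starts at height $0$. A step of form (A) or (C) raises the height by an arbitrary amount $c-b-1\ge0$, and a step of form (B) lowers it by $1$. At height $0$, only (A) is allowed. Since $\max V_i$ weakly increases, $\s{312}{j}{k}{j}$ is the number of walks with $j$ steps and final height at most $k-j$.

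Let $P_f(z)\in\mathbb Q[[t,z]]$ count the walks that begin with $f$ steps of form (A), where $t$ marks the number of further steps and $z$ marks the final height. We compute it by the kernel method; see, for example, \cite{BBDFGG02}.

\begin{prop}\label{prop:kernel}
For $f\ge0$, we have $P_f(0)=g(1+u)^f$ and
\[
 P_f(z)=\frac{z(1-z)^{1-f}-ts(1-ts)^{1-f}}{z(1-z)-t(1+z)} .
\]
In particular, $P_0(z)=1+ts/(1-sz)$.
\end{prop}

\begin{proof}
Removing the last step gives
\[
 P_f(z)=\frac1{(1-z)^f}+\frac{tP_f(z)}{1-z}+t\bigl(P_f(z)-P_f(0)\bigr)\Bigl(\frac1z+\frac1{1-z}\Bigr),
\]
that is,
\[
 \bigl(z(1-z)-t(1+z)\bigr)P_f(z)=z(1-z)^{1-f}-tP_f(0).
\]
The first factor equals $(z-ts)(1/s-z)$. Setting $z=ts$ yields $P_f(0)=s(1-ts)^{1-f}=g(1+u)^f$, and the formula for $P_f(z)$ follows. For $f=0$, its numerator is $(z-ts)(1-z-ts)$, so $P_0(z)=(s-ts^2-sz)/(1-sz)=1+ts/(1-sz)$.
\end{proof}

We can now prove \cite[Conjecture~4.5]{HKL26}, which is formula \eqref{eq:conj} below. Here $C_n$ is the $n$th Catalan number.

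\begin{thm}\label{thm:312}
For $0\le d\le r,k$, we have
\begin{equation}\label{eq:gf312}
 \s{312}{r}{k}{d}=[t^d]\,\frac g2\left(\frac1{(1-t)^p}+s^f(1+u)^p\right).
\end{equation}
Explicitly,
\begin{multline}\label{eq:conj}
 \s{312}{r}{k}{d}=\sum_{i=1}^{d}2^{i-1}\binom ki\left(\binom{r-2}{d-i}-2\binom{r-2}{d-i-2}\right)+\binom rd\\
 +\sum_{i\ge0}C_{2i}\binom{r-1+2i}{d-1-2i}+2\sum_{i=1}^d(-1)^i\binom r{d-i}.
\end{multline}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:kernel} and the identity $ts/(s-1)=1/(2+2u)$,
\[
 \s{312}{j}{k}{j}=[t^j]\bigl(1+t(s+s^2+\dots+s^{k-j+1})\bigr)=[t^j]\,\frac g2\bigl(1+s^{k-j}\bigr).
\]
Inserting this into \eqref{eq:first} with $j=d-i$, we find
\[
 \s{312}{r}{k}{d}=[t^d]\,\frac g2\sum_{i\ge0}\binom{p+i-1}{i}t^i\bigl(1+s^{f+i}\bigr).
\]
The sum equals $(1-t)^{-p}+s^f(1-ts)^{-p}$, which proves \eqref{eq:gf312}.

By \eqref{eq:lagrange}, the second summand of \eqref{eq:gf312} contributes $\frac12T_d(k,r-2)$. For the first, let $C(z)=\sum_nC_nz^n$, the unique power series with $C=1+zC^2$. This equation shows that
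\[
 C\Bigl(\frac{t}{(1-t)^2}\Bigr)=(1-t)s,\qquad C\Bigl(\frac{-t}{(1-t)^2}\Bigr)=1-t .
\]
Averaging these two identities, we get
\[
 \frac g2=\frac{1-t}2+t\,\frac{1+s}2=\frac{1-t}2+\sum_{i\ge0}\frac{C_{2i}\,t^{2i+1}}{(1-t)^{4i+1}} .
\]
Consequently,
\[
 \s{312}{r}{k}{d}=\frac12T_d(k,r-2)+\frac12\binom{r-2}d+\sum_{i\ge0}C_{2i}\binom{r-1+2i}{d-1-2i}.
\]
The terms of $\frac12T_d(k,r-2)$ with $i\ge1$ form the first sum in \eqref{eq:conj}. The term with $i=0$ combines with $\frac12\binom{r-2}d$ to give
\[
 \binom{r-2}d-\binom{r-2}{d-2}=[z^d]\,(1+z)^r\,\frac{1-z}{1+z}=\binom rd+2\sum_{i=1}^d(-1)^i\binom r{d-i}. \qedhere
\]
\end{proof}

\subsection{\texorpdfstring{Extendably $\mathbf{213}$-avoiding ASRs}{Extendably 213-avoiding ASRs}}

The same walks apply to $213$ if we read the canonical extension from bottom to top.

\begin{thm}\label{thm:213}
We have $\s{213}{d}{k}{d}=[t^d]\,g(1+u)^f=T_d(d,k-2)$. More generally, with $\psi(z)=z(1-z)^2/(1-y-z)$,
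\[
 \sum_{d,p,f\ge0}\s{213}{d+p}{d+f}{d}\,t^dx^py^f
 =\frac{\psi(ts)}t+\frac{x(1-x)^2\bigl(\psi\bigl(\frac t{1-x}\bigr)-\psi(ts)\bigr)}{t(1-x-t)\bigl(x(1-x)-t(2-x)\bigr)} .
\]
\end{thm}

\begin{proof}
Take a row-complete, extendably $213$-avoiding ASR of size $d\times k$, and reverse the order of the rows of its canonical extension. By Lemma~\ref{lem:canonical}, this is a bijection onto the $312$-avoiding $k\times k$ ASMs whose first $f$ rows have form (A). The ASR is counted by $N^{213}_{d,k,j}$ exactly if the last $j$ rows of its image consist of single $1$s in decreasing order. This means that the image is the canonical extension, for the pattern $312$, of its first $k-j=f+(d-j)$ rows. These rows form a walk of final height at most $j$. Hence
\[
 N^{213}_{d,k,j}=[t^{d-j}z^j]\,\frac{P_f(z)}{1-z}.
\]
The case $j=0$ and \eqref{eq:lagrange} give the first assertion.

Since $\sum_{p\ge1}\binom{p+j-1}jx^p=x/(1-x)^{j+1}$, equation \eqref{eq:last} yields
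\begin{equation}\label{eq:gf213}
 \sum_{d,p\ge0}\s{213}{d+p}{d+f}{d}\,t^dx^p=P_f(0)+\frac x{1-x-t}\,P_f\Bigl(\frac t{1-x}\Bigr).
\end{equation}
By Proposition~\ref{prop:kernel},
\[
 \sum_{f\ge0}P_f(z)y^f=\frac{\psi(z)-\psi(ts)}{z(1-z)-t(1+z)}.
\]
The denominator equals $-t$ at $z=0$, and it equals $t\bigl(x(1-x)-t(2-x)\bigr)/(1-x)^2$ at $z=t/(1-x)$. This gives the stated formula.
\end{proof}

\begin{remark}
The recurrence for $\s{213}{r}{k}{r}$ in \cite[Proposition~4.7]{HKL26} is stated for $r\le k$, but it requires $r<k$: for $r=k=2$ it gives $3$ rather than $2$. We have not used it.
\end{remark}

\subsection{\texorpdfstring{Extendably $\mathbf{132}$- and $\mathbf{231}$-avoiding ASRs}{Extendably 132- and 231-avoiding ASRs}}

For these two patterns, we use the decomposition at the first empty row from \cite[Theorems~4.6 and~4.10]{HKL26}. It states that, for $\pi\in\{132,231\}$, $d<r$ and $d\le k$,
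\begin{equation}\label{eq:HKL}
 \s{\pi}{r}{k}{d}=\sum_{i=0}^{d}\Sch{i-1}\,\s{\pi}{r-i-1}{k-i}{d-i},\qquad\text{where }\Sch{-1}=1 .
\end{equation}

\begin{thm}\label{thm:132}
For $0\le d\le r,k$, we have
\begin{align*}
 \s{132}{r}{k}{d}&=[t^d]\,\tfrac12g^{p+1}(1+s^f)=\tfrac12T_d(r,2d-r-2)+\tfrac12T_d(r+k-d,2d-r-2),\\
 \s{231}{r}{k}{d}&=[t^d]\,g^{p+1}(1+u)^f=T_d(r,k+d-r-2).
\end{align*}
\end{thm}

\begin{proof}
The canonical extension of a row-complete ASR has no new columns. By Lemma~\ref{lem:canonical}, reversing the order of the columns therefore shows that $\s{132}{d}{k}{d}=\s{312}{d}{k}{d}$ and $\s{231}{d}{k}{d}=\s{213}{d}{k}{d}$. So for $p=0$ the two series are given by Theorems~\ref{thm:312} and~\ref{thm:213}. By \eqref{eq:HKL}, increasing $p$ by one multiplies $\sum_d\s{\pi}{d+p}{d+f}{d}t^d$ by $\sum_i\Sch{i-1}t^i=g$. The coefficients are extracted by \eqref{eq:lagrange}.
\end{proof}

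\subsection{\texorpdfstring{Extendably $\mathbf{123}$- and $\mathbf{321}$-avoiding ASRs}{Extendably 123- and 321-avoiding ASRs}}

For $321$, the number of possible rows of form (C) depends on the positions of the holes, so we keep track of the whole set $V_i$. For $U,V\subseteq[k]$, write $U\to V$ if $V$ is one of
\[
 U\cup\{c\},\qquad U\cup\{a\},\qquad (U\setminus\{v\})\cup\{a,c\},
\]
where $c>\max U$, $a$ is the smallest hole of $U$, and $a<v\in U$. If $U$ has no hole, only the first form is allowed. For $p\ge0$, define $X_p(V)$ by induction on $\abs V$ through
\begin{equation}\label{eq:X}
 X_p(V)=\binom{p+\abs V-1}{\abs V}+\sum_{U\to V}X_p(U).
\end{equation}

\begin{thm}\label{thm:321}
For $0\le d\le r,k$, we have
\[
 \s{321}{r}{k}{d}=\sum_{\substack{V\subseteq[k]\\ \abs V\le d}}\binom{r-\abs V-1}{d-\abs V}X_0(V),
 \qquad
 \s{123}{r}{k}{d}=\sum_{\substack{V\subseteq[k]\\ \abs V=d}}X_{r-d}(V).
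\]
\end{thm}

\begin{proof}
Iterating \eqref{eq:X} shows that $X_p(V)$ counts the chains $U_j\to U_{j+1}\to\dots\to V$, including the chain with no arrow, where a chain that starts at a set of size $j$ has weight $\binom{p+j-1}j$. For $p=0$, only chains starting at $\varnothing$ contribute. By Lemma~\ref{lem:rows}, these correspond to the row-complete, extendably $321$-avoiding ASRs, so the first formula follows from \eqref{eq:first}.

After reversing the order of the columns, $N^{123}_{d,k,j}$ counts the row-complete, extendably $321$-avoiding $d\times k$ ASRs whose first $j$ rows have form (A). Every set of size $j$ is reached by exactly one sequence of such rows. Hence $N^{123}_{d,k,j}$ is the number of chains from a set of size $j$ to a set of size $d$, and the second formula follows from \eqref{eq:last}.
\end{proof}

For $r=k=d\in\{1,\dots,5\}$, the recurrence gives $1,2,6,23,103$, in agreement with the values listed in \cite{HKL26}. We now transfer Theorem~\ref{thm:growth} to rectangles.

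\begin{thm}\label{thm:rectangles}
Let $\pi$ be a monotone pattern of length $h+1\ge3$. If $d\to\infty$ and $r+k-2d=o(d/\log d)$, then
\[
 \bigl(\s{\pi}{r}{k}{d}\bigr)^{1/d}\sim c_h\left(\frac d{\log d}\right)^{h-1}.
\]
\end{thm}

\begin{proof}
We claim that $A_h(d)\le\s{\pi}{r}{k}{d}\le A_h(r+k-d)$. The upper bound holds because $R\mapsto\overline R$ is injective. For the lower bound, let $M\in\ASM_d^\pi$. If $\pi$ is decreasing, put $M$ in the top left corner of an $r\times k$ zero matrix. The canonical extension is block diagonal, and its second block is a union of two increasing sequences, so it avoids $\pi$. If $\pi$ is increasing, put $M$ in the bottom right corner. The right entries then form a decreasing sequence northeast of $M$ and the bottom entries form one southwest of $M$, so again $\pi$ is avoided.

By Theorem~\ref{thm:growth} and the hypothesis, $\log A_h(r+k-d)=\log A_h(d)+o(d)$. The assertion follows.
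\end{proof}

A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. Equivalently, its generating function satisfies a nontrivial linear differential equation with polynomial coefficients. Sequences with algebraic generating functions are P-recursive, and so are termwise products of P-recursive sequences \cite[Section~6.4]{Sta99}.

\begin{cor}\label{cor:notP}
Fix $p,f\ge0$. The sequence $(\s{\pi}{d+p}{d+f}{d})_{d\ge0}$ has an algebraic generating function if $\pi\in\{312,132,213,231\}$. It is not P-recursive if $\pi$ is monotone of length at least three. In particular, the number of $123$-avoiding ASMs is not P-recursive.
\end{cor}

\begin{proof}
The first statement follows from Theorems~\ref{thm:312}, \ref{thm:213} and~\ref{thm:132}. Let $\pi$ be monotone of length $h+1$, and suppose that the sequence is P-recursive. Then so is $b_d=\s{\pi}{d+p}{d+f}{d}/d!^{\,h-1}$. By Theorem~\ref{thm:rectangles},
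\begin{equation}\label{eq:bd}
 b_d^{1/d}\sim c_h\,(e/\log d)^{h-1}.
\end{equation}
So $B(z)=\sum_db_dz^d$ is an entire function that satisfies a linear differential equation with polynomial coefficients. Outside a disc containing the zeros of the leading coefficient, this equation is a first-order system whose coefficients are $O(\abs z^{m-1})$ for some $m\ge1$. Gr\"onwall's inequality along rays gives $\abs{B(z)}\le\exp(O(\abs z^m))$ as $\abs z\to\infty$. Cauchy's estimate on the circle $\abs z=d^{1/m}$ then yields $b_d^{1/d}=O(d^{-1/m})$, which contradicts \eqref{eq:bd}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Finer enumeration for monotone patterns}

The recurrence \eqref{eq:X} has $2^k$ states. Corollary~\ref{cor:notP} rules out formulas like \eqref{eq:conj} for $123$ and $321$, but it does not rule out an algorithm that runs in time polynomial in $r$ and $k$. We do not know whether one exists. Theorem~\ref{thm:growth} also leaves a factor $e^{o(n)}$ undetermined.

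\subsection{Other patterns}

For a monotone pattern $\pi$ of length $h+1$, we have shown that $\log\abs{\ASM_n^\pi}\sim(h-1)\,n\log n$. It would be interesting to know whether $\log\abs{\ASM_n^\pi}/(n\log n)$ converges for every pattern of length at least three, and how the limit depends on $\pi$.

\end{document}
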